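\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\wt}{\widetilde}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{A Siegel--Walfisz theorem for nilsequences beyond $x^{1/3}$}
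\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao and Ter\"av\"ainen proved that the von Mangoldt function twisted by a nilsequence has level of distribution $1/4$ if the nilsequence may depend on the modulus, and $1/3$ if it may not. We prove the corresponding asymptotic for every individual modulus $q\le x^\theta$, where $\theta>1/3$ depends on the degree and dimension of the nilsequence. For the M\"obius function we save a power of $x$. For linear phases any $\theta<6/17$ is admissible. The proof combines the recent zero-free half-plane for Dirichlet $L$-functions with a new equidistribution theorem for nilsequences on the modular hyperbola.
\end{abstract}

\maketitle

\section{Introduction}

The Bombieri--Vinogradov estimate
\[
\sum_{q\le x^{1/2-\varepsilon}}\max_{(a,q)=1}\Big|\sum_{\substack{n\le x\\ n\equiv a\Mod q}}\Lambda(n)-\frac{x}{\varphi(q)}\Big|\ll_{A,\varepsilon}\frac{x}{(\log x)^A}
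\]
describes the primes in progressions to most moduli. Shao and Ter\"av\"ainen \cite{ST} extended it to $\Lambda(n)\psi(n)$, where $\psi$ is a nilsequence. Their level of distribution is $1/4$ when the residue class and the nilsequence are both chosen separately for each modulus. It is $1/3$ when the nilsequence is fixed, and $1/2$ when the residue class is fixed as well and the moduli carry well-factorable weights.

In this paper we remove the average over the moduli from the first two results, and at the same time take the level past $1/3$.

\subsection{Results for nilsequence twists}

We use the class of nilsequences from \cite[Definition 1.2]{ST}. The underlying notions are those of \cite{GT}.

\begin{definition}
The class $\Psi_s(\Delta,K)$ consists of the sequences $\psi(n)=F(g(n)\Gamma)$ for which $G/\Gamma$ is a nilmanifold of dimension at most $\Delta$, with a filtration of degree at most $s$ and a $K$-rational Mal'cev basis, $g$ is a polynomial sequence adapted to the filtration, and $\|F\|_{\rm Lip}\le1$.
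\end{definition}

For $w\ge2$ put $W=\prod_{p\le w}p$ and $\Lambda_{q,w}(n)=\frac{qW}{\varphi(qW)}1_{(n,W)=1}$. This is the model for $\Lambda$ used in \cite{ST}.

\begin{theorem}\label{main}
Let $s\ge1$ and $\Delta\ge2$. There are $\theta>1/3$ and $c>0$, depending only on $s$ and $\Delta$, with the following property. If $x$ is large, $q\le x^\theta$, $(a,q)=1$, $2\le w\le\exp((\log x)^{1/3})$ and $\psi\in\Psi_s(\Delta,x^c)$, then
\begin{align}
\sum_{\substack{n\le x\\ n\equiv a\Mod q}}\big(\Lambda(n)-\Lambda_{q,w}(n)\big)\psi(n)&\ll\frac{x}{\varphi(q)}\cdot\frac{\log x}{w},\label{mainL}\\
\sum_{\substack{n\le x\\ n\equiv a\Mod q}}\mu(n)\psi(n)&\ll\frac{x^{1-c}}{q}.\label{mainM}
\end{align}
For $s=1$ one may take any $\theta<6/17$, with $c$ depending also on $\theta$.
\end{theorem}

Summing over $q$ gives a statement that contains both Theorem 1.3 and Theorem 1.4 of \cite{ST}.

\begin{corollary}
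With $\theta>1/3$ as above, $A>0$ and $w=(\log x)^{A+2}$, we have
\[
\sum_{q\le x^\theta}\max_{(a,q)=1}\sup_{\psi\in\Psi_s(\Delta,\log x)}\Big|\sum_{\substack{n\le x\\ n\equiv a\Mod q}}\big(\Lambda(n)-\Lambda_{q,w}(n)\big)\psi(n)\Big|\ll_{s,\Delta,A}\frac{x}{(\log x)^A}.
\]
\end{corollary}

\begin{remark}
The class $\Psi_s(\Delta,K)$ is stable under $n\mapsto(n-a)/q$, since polynomial sequences extend to real arguments. Hence \eqref{mainM} and the inverse theorem \cite{GTZ} give $\|\mu(a+q\,\cdot)\|_{U^k[x/q]}=o_k(1)$, uniformly over all $q\le x^{1/3}$ and all reduced classes $a\Mod q$.
\end{remark}

\begin{remark}
A result for every modulus needs information about the zeros of $L$-functions. We use the theorem of the recent preprint \cite{OAI} that no Dirichlet $L$-function vanishes to the right of the line with real part $7/8$. It enters only through Section \ref{sec:char}. A proof of the generalized Riemann hypothesis has since been announced (see \cite{Al,Liu}), but we do not need it.
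\end{remark}

\begin{remark}
One would like to have Theorem \ref{main} for every $\theta<1/2$. We do not prove this, even on average over $q$, so the well-factorable estimate of \cite{ST} is not superseded. For $s\ge2$ the exponent $\theta$ comes from a compactness argument, and we give no numerical value.
\end{remark}

\subsection{Results for polynomial phase twists}

Taking $G/\Gamma=\R/\Z$ gives the following.

\begin{corollary}
For each $s\ge1$ there is $\theta_s>1/3$ such that, for $q\le x^{\theta_s}$, $(a,q)=1$ and $w=(\log x)^{A+1}$,
\[
\sup_{\deg P\le s}\Big|\sum_{\substack{n\le x\\ n\equiv a\Mod q}}\big(\Lambda(n)-\Lambda_{q,w}(n)\big)e(P(n))\Big|\ll\frac{x}{\varphi(q)(\log x)^A}.
\]
Any $\theta_1<6/17$ is admissible.
\end{corollary}

The closest earlier results, besides \cite{ST}, are these.
\begin{itemize}
\item Balog and Perelli \cite{BP} estimated linear exponential sums over the primes in one progression. Their bound is nontrivial only for moduli below $x^{1/3}$. With well-factorable weights and a fixed residue class, Matom\"aki \cite{Mat} reached level $1/2$ for such sums.
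\item Shao \cite{Shao} treated $\mu(n)\psi(n)$ for almost all $q\le x^{1/2-\varepsilon}$, saving less than one logarithm. His method does not apply to $\Lambda$.
\item In short intervals the analogue of $q=x^{1/3}$ is the length $x^{2/3}$. Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} passed this point for nilsequences; see also \cite{Ter,MPPTW}. They cut a neighbourhood of a real hyperbola into arithmetic progressions. This cannot be done here: for prime $q$, no three solutions of $XY\equiv b\Mod q$ in $[1,q]^2$ are collinear.
\end{itemize}

\subsection{Outline of the proof}

A type II sum in which both variables exceed $q$ can be analysed for a single modulus. It is small unless $\psi$ behaves like a Dirichlet character modulo a power of $q$, and such characters are handled by the zero-free half-plane. The non-abelian part of this step adapts the commutator argument of \cite{MSTT}, in the four-variable form found by Ter\"av\"ainen \cite{Ter}.

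These estimates stop at $q=x^{1/3}$ because of products of three variables of size $q$. For those we prove that nilsequences equidistribute on the modular hyperbola (Section \ref{sec:hyp}), which is the main new ingredient. In place of additive shifts we use the symmetries $(X,Y)\mapsto(pX,Y/p)$ for small primes $p$. Invariance of this kind is used to equidistribute rational points on horospheres in \cite{EMSS}. We also borrow a construction of Manners \cite{Man} that makes a nilsequence periodic.

\subsection{Notation}

We write $e(y)=e^{2\pi iy}$ and $[N]=\Z\cap[1,N]$. The distance from $y$ to $\Z$ is $\|y\|$, and $\E$ denotes an average. By $r\mid q^\infty$ we mean that every prime factor of $r$ divides $q$. The lower central series of $G$ is $G=G^{(1)}\supset G^{(2)}\supset\cdots$, and $[v_1,\dots,v_t]$ is the left-nested commutator. A homomorphism and its differential are denoted by the same letter.

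\section{Equidistribution of polynomial sequences}

\subsection{Tame and negligible quantities}

We shall argue along a sequence of counterexamples, in the manner of \cite{GTZ}. Fix a non-principal ultrafilter on $\mathbb N$. Every object, including the parameter $x\to\infty$, depends on a suppressed index. Assertions are required to hold on a set of indices in the ultrafilter, and limits are taken along it. Degrees, dimensions and numbers of variables are bounded.

A quantity is \emph{tame} if its size is at most $x^{o(1)}$, and \emph{negligible} if it is $O(x^{-c})$ for some fixed $c>0$. We write $A\lessapprox B$ if $A/B$ is tame, $A\approx B$ if $A\lessapprox B\lessapprox A$, and $A\lll B$ if $A/B$ is negligible. For $B>0$, exactly one of $A\lll B$ and $|A|\gtrapprox B$ holds. A bound of either kind that holds for every member of a finite family holds uniformly, as one sees by taking the worst member. Let $\A$ be the ring of rationals with tame denominator and arbitrary numerator.

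Our groups $G$ are connected, simply connected and nilpotent. The Lie algebra $\fg$ comes with a basis whose structure constants are rationals of tame height. A vector, group element, connected subgroup or homomorphism is \emph{tame} if it is given in these bases by rationals of tame height. All lattices are tame, meaning that $r\Z^{\dim G}\subset\log\Gamma\subset r^{-1}\Z^{\dim G}$ for a tame integer $r$. A function on $G/\Gamma$ is tame if its Lipschitz norm is. By \cite[Appendix A]{GT}, such lattices have Mal'cev bases of tame rationality. Moreover, tameness survives products, tame subgroups and quotients, changes of lattice, and translation by elements of tame size. We use these facts freely.

A \emph{horizontal character} is a tame homomorphism $G\to\R$. A function $F$ has \emph{frequency} $\xi$ on a tame central subgroup $C$ if $\xi\colon C\to\R$ is a tame homomorphism and $F(cy)=e(\xi(c))F(y)$ for $c\in C$. We call $F$ \emph{vertical} if it is tame and has a nonzero frequency on $G^{(t)}$, where $t$ is the step of $G$.

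A map $g$ into $G$ is \emph{polynomial} if $\log g$ is a polynomial of bounded degree $d$. It is then adapted to the filtration $G_i=G^{(\lceil i/d\rceil)}$. For a ring $\mathcal B\supset\A$ of polynomials, $\fg(\mathcal B)$ is the set of $\mathcal B$-combinations of the basis. The set $G(\mathcal B)=\exp\fg(\mathcal B)$ is a group by the Baker--Campbell--Hausdorff formula. If $\gamma\in G(\A[n_1,\dots,n_k])$, then
\begin{equation}\label{rat}
\gamma(\mathbf n)\Gamma\text{ depends only on }\mathbf n\in\Z^k\text{ modulo some tame integer.}
\end{equation}
Indeed, $\log(\gamma(\mathbf n)^{-1}\gamma(\mathbf n+r\mathbf n'))$ is $r$ times a polynomial in $\mathbf n,\mathbf n',r$ with coefficients in $\fg(\A)$. Each of these cosets has a tame representative.

\subsection{Major and minor sequences}

\begin{definition}
A real polynomial is \emph{major} on $[N_1]\times\dots\times[N_k]$ if it equals
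\[S(n_1/N_1,\dots,n_k/N_k)+T(\mathbf n),\]
where $S$ has real coefficients of tame size and $T\in\A[\mathbf n]$. A polynomial sequence $g$ in $G$ is \emph{minor} on $[N]$ if $\eta\circ g$ is not major on $[N]$ for any horizontal character $\eta\ne0$.
\end{definition}

In one variable, neither property changes if $N$ is replaced by $N'\approx N$. The same is true if $n$ is replaced by $rn+n_0$, with integers $1\le r\lessapprox1$ and $n_0\lessapprox N$. We now state the known results that we need in this language.

\begin{lemma}\label{tools}
Let $N,N_1,\dots,N_k\ggg1$, and let $B=[N_1]\times\dots\times[N_k]$.
\begin{enumerate}[\rm(i)]
\item {\rm\cite[Theorem 2.9]{GT}} If $g$ is minor on $[N]$ and $F$ is tame with $\int F=0$, then $\sum_{n\in I}F(g(n)\Gamma)\lll N$ for every progression $I\subset[0,N]$.
\item {\rm\cite[Theorem 3]{Leng}} Let $G$ have step $t$, let $F$ be vertical with frequency $\xi$, and let $g$ be polynomial with $|\E_BF(g(\mathbf n)\Gamma)|\gtrapprox1$. Then there are horizontal characters $\eta_1,\dots,\eta_r$ such that each $\eta_i\circ g$ is major on $B$, and $\xi([v_1,\dots,v_t])=0$ for all $v_1,\dots,v_t\in\bigcap_i\ker\eta_i$.
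\item {\rm\cite[Lemmas 5.1 and 6.1]{ST}} Let $\epsilon$ be negligible. If $\|\sum_{\mathbf i}\alpha_{\mathbf i}\mathbf n^{\mathbf i}\|\le\epsilon$ on a proportion $\gtrapprox1$ of $B$, then $\|r\alpha_{\mathbf i}\|\lessapprox\epsilon\mathbf N^{-\mathbf i}$ for all $\mathbf i$ and some tame integer $r\ge1$. For a monomial in one variable this also holds, trivially, when $N_1$ is tame.
\item {\rm\cite[Lemma A.6]{Leng}} Let $C$ be a tame central subgroup and let $\delta\gtrapprox1$. A tame function of mean zero is within $\delta$ of a sum of tamely many tame functions of mean zero, each having a frequency on $C$.
\end{enumerate}
\end{lemma}

The factorization theorem of \cite{GT} takes the following form.

\begin{lemma}\label{factor}
Every polynomial sequence can be written as $g=\varepsilon g'\gamma$, where $\log\varepsilon(n)$ is a polynomial in $n/N$ with coefficients of tame size, $g'$ is minor on $[N]$ in a tame subgroup $G'$, and $\gamma\in G(\A[n])$. If $G$ is abelian and $g$ is linear, then $g'$ is linear.
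\end{lemma}

\begin{proof}
Suppose that $\eta\circ g=S(n/N)+T(n)$ is major for some $\eta\neq0$. Choose a tame $v\in\fg$ with $\eta(v)=1$. Then $\exp(-Sv)g\exp(-Tv)$ takes values in $\ker\eta$. Repeat this at most $\dim G$ times.
\end{proof}

\section{Reduction to equidistributed nilsequences}

\subsection{Statements}

From now on $1\le a\le q$ and $J=x/q$. We work in one of two cases.
\begin{itemize}
\item The \emph{general case}: $q\le x^{1/3+o(1)}$.
\item The \emph{linear case}: $q\lll x^{6/17}$, the group $G$ is abelian, and $g$ is linear.
\end{itemize}
Both cases are preserved when $q$ is multiplied by a tame integer.

\begin{proposition}\label{minor}
Let $f\in\{\Lambda,\mu\}$, let $(a,q)=1$, and let $I\subset[1,x]$ be an interval. If $g$ is minor on $[J]$ and $F$ is tame with $\int F=0$, then
\[
\sum_{\substack{n\in I\\ n\equiv a\Mod q}}f(n)F\big(g((n-a)/q)\Gamma\big)\lll J.
\]
\end{proposition}

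\begin{proposition}\label{pnt}
For $f$, $a$, $q$ and $I$ as above,
\[
\sum_{\substack{n\in I\\ n\equiv a\Mod q}}f(n)-1_{f=\Lambda}\frac{|I|}{\varphi(q)}\lll J.
\]
\end{proposition}

Both are proved in Section \ref{sec:comb}.

\subsection{Proof that Propositions \ref{minor} and \ref{pnt} imply Theorem \ref{main}}

Suppose the theorem is false. For each index $\nu$ take a counterexample with $x\ge\nu$, $c=1/\nu$, implied constant $\nu$, and $\theta=1/3+1/\nu$. For the assertion about $s=1$, keep $\theta<6/17$ fixed instead. We are then in one of the two cases above, and $\psi(a+qj)=F(g(j)\Gamma)$ with $F$ tame and $|F|\le1$.

Let $\delta\gtrapprox1$. Apply Lemma \ref{factor} on $[J]$, and let $r$ be a tame period of $\gamma\Gamma$. Split $[1,x]$ into tamely many intervals $I$ of equal length, so short that $\varepsilon$ varies by at most $\delta$ on each. Consider a block
\[\{n\in I:n\equiv a'\Mod{qr}\},\qquad a'\equiv a\Mod q.\]
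On it, $\psi(n)=F(\varepsilon_0g'(j)\gamma_0\Gamma)+O(\delta)$ with constant $\varepsilon_0$ and tame $\gamma_0$. The function $y\mapsto F(\varepsilon_0y\gamma_0\Gamma)$ is tame on $G'/(G'\cap\gamma_0\Gamma\gamma_0^{-1})$. Separating its mean gives
\[\psi=\psi_0+\psi_1+O(\delta).\]
Here $|\psi_0|\le1$ and $\psi_0$ is constant on each block. Also $|\psi_1|\le2$, and on each block $\psi_1$ has the form in Proposition \ref{minor}, with modulus $qr$.

\smallskip\noindent\emph{The M\"obius function.}
On a block, $d=(a',qr)$ is tame. Write $n=dn'$. Only the terms with $(n',d)=1$ contribute, and for these $\mu(n)=\mu(d)\mu(n')$ and $n'$ runs through at most $d$ reduced classes modulo $qr$. The two propositions therefore bound the contribution of $\psi_0+\psi_1$ by $\lll J$. Thus the sum in \eqref{mainM} is $O(\delta J)$. Taking $\delta=x^{-1/\nu}$ shows that \eqref{mainM} does not fail.

\smallskip\noindent\emph{The von Mangoldt function.}
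Take $\delta=1/w$. Blocks with $(a',qr)>1$ contribute negligibly to sums of $\Lambda$. By Proposition \ref{minor} we may therefore replace $\psi$ by $\psi_0$ in the sum of $\Lambda\psi$, with error $O(x/(\varphi(q)w))$.

The same holds for $\Lambda_{q,w}\psi$. Indeed, the fundamental lemma \cite[Lemma 6.3]{IK} lets us replace $1_{(n,W)=1}$ by an upper bound sieve of level $x^{1/10}$, with an error of that size in $\ell^1$ norm on the progression. The sum of the sieve weights against $\psi_1$ is then $\lll J$ by the type I estimate, Proposition \ref{typeI} below. (On a block, the condition $d\mid n$ defines a progression of difference $d/(d,qr)$ in the index, and each difference arises tamely often.)

Write $r=r_1r_2$ with $r_1\mid(qW)^\infty$ and $(r_2,qW)=1$. By Proposition \ref{pnt} and the fundamental lemma, the sums of $\Lambda$ and $\Lambda_{q,w}$ over a block are, up to errors $\lll J$,
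\[
\frac{|I|1_{(a',r_1)=1}}{\varphi(qr_1)}\cdot\frac{1_{(a',r_2)=1}}{\varphi(r_2)}
\qquad\text{and}\qquad
\frac{|I|1_{(a',r_1)=1}}{\varphi(qr_1)}\cdot\frac{1+O(1/w)}{r_2}.
\]
The sum over all blocks of the absolute difference is
\[
\ll\frac{x}{\varphi(q)}\Big(\frac1w+\sum_{p\mid r_2}\frac1p\Big)\ll\frac{x}{\varphi(q)}\cdot\frac{\log x}{w}.
\]
So \eqref{mainL} holds with an absolute constant. This contradiction proves the theorem.\qed

\section{Type I estimates}

The argument of this section is that of \cite[Section 5]{ST}, applied to a single modulus.

\begin{lemma}\label{dilate}
Let $1\le M\lll J$. Suppose that for $\gtrapprox M$ integers $m\in[M]$ there is an integer $j_m\lessapprox J$ such that $u\mapsto P(j_m+mu)$ is major on $[J/M]$. Then $P$ is major on $[J]$. Likewise, if $\gtrapprox M$ of the sequences $g(j_m+m\,\cdot)$ fail to be minor on $[J/M]$, then $g$ is not minor on $[J]$.
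\end{lemma}

\begin{proof}
Let $\alpha j^d$ be the leading term of $P$, with $d\ge1$. By the pigeonhole principle, there is one tame $r$ such that $\|r\alpha m^d\|\lessapprox(M/J)^d$ for $\gtrapprox M$ values of $m$. Lemma \ref{tools}(iii) gives $\|r'\alpha\|\lessapprox J^{-d}$ with $r'$ tame. So $\alpha j^d$ is major on $[J]$, and $\alpha(j_m+mu)^d$ is major on $[J/M]$. Subtract this term and induct on $d$. The second assertion follows from the first by pigeonholing the horizontal character.
\end{proof}

\begin{proposition}[type I estimate]\label{typeI}
Let $g$ be minor on $[J]$, let $F$ be tame with $\int F=0$, and let $M\lll J$. For any progressions $I_m\subset[0,J]$ of difference $m$,
\[\sum_{m\le M}\Big|\sum_{j\in I_m}F(g(j)\Gamma)\Big|\lll J.\]
\end{proposition}

\begin{proof}
Otherwise there is $M'\le M$ such that the inner sum is $\gtrapprox J/M'$ for $\gtrapprox M'$ values $m\in(M'/2,M']$. This contradicts Lemmas \ref{tools}(i) and \ref{dilate}.
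\end{proof}

\section{Type II estimates}

\begin{proposition}[type II estimate]\label{typeII}
Let $(a,q)=1$, let $g$ be minor on $[J]$, and let $F$ be vertical with frequency $\xi$. Let $MN\approx x$ with $M,N\ggg q$, and let $\alpha_m,\beta_n$ be tame. Suppose that
\[
\Big|\sum_{\substack{m\le M,\ n\le N\\ mn\equiv a\Mod q}}\alpha_m\beta_nF\big(g((mn-a)/q)\Gamma\big)\Big|\gtrapprox J.
\]
Then $G$ is abelian, and $\xi\circ g=P_0+P_1$ for polynomials with the following properties. First, $P_0$ is major on $[J]$. Second, there is a tame $r\mid q^\infty$ such that, on each class modulo $qr$ inside $a\Mod q$, the function $e(P_1((n-a)/q))$ is a constant multiple of a Dirichlet character modulo $rq^{O(1)}$.
\end{proposition}

\begin{proof}
Put $U=2M/q$ and $V=2N/q$. For $m_0,n_0\in(-q,0]$ with $m_0n_0\equiv a\Mod q$, let
\[j(u,v)=\frac{(m_0+qu)(n_0+qv)-a}{q}.\]
For $\gtrapprox q$ of the pairs $(m_0,n_0)$, the terms with $m\equiv m_0$ and $n\equiv n_0\Mod q$ contribute $\gtrapprox UV$. Call these pairs good. For a good pair, two applications of Cauchy--Schwarz show that $F\otimes\overline F\otimes\overline F\otimes F$ has mean $\gtrapprox1$ along
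\[
\big(g(j(u,v)),\,g(j(u',v)),\,g(j(u,v')),\,g(j(u',v'))\big),\qquad(u,u',v,v')\in B=[U]^2\times[V]^2.
\]
This function is vertical on $G^4$, with frequency $(\xi,-\xi,-\xi,\xi)$. Apply Lemma \ref{tools}(ii). By pigeonholing, we may assume that the horizontal characters it provides are the same for all good pairs.

\smallskip\noindent\emph{Step 1: $G$ is abelian.}
Let $(\eta_1,\eta_2,\eta_3,\eta_4)$ be one of these characters. Fixing $u'$ and $v=v'$, we see that $(\eta_1+\eta_3)(g(j(u,v)))$ is major in $u\in[U]$. As a function of $u$, $j(u,v)$ has slope $n=n_0+qv$, which takes $\gtrapprox N$ values. Since $U\approx J/N$, Lemma \ref{dilate} gives $\eta_1+\eta_3=0$. In the same way,
\[\eta_2+\eta_4=\eta_1+\eta_2=0.\]
So the common kernel contains $(h,h,1,1)$ and $(h,1,h,1)$ for every $h\in G$. If the step $t$ is at least $2$, the $t$-fold commutators of these elements include every $([h_1,\dots,h_t],1,1,1)$. This forces $\xi=0$, a contradiction. Hence $t=1$.

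\smallskip\noindent\emph{Step 2: the coefficients.}
Lemma \ref{tools}(ii) for the group $\R$ shows that $P=\xi\circ g$ has the property
\begin{equation}\label{box}
P(j(u,v))-P(j(u',v))-P(j(u,v'))+P(j(u',v'))\ \text{ is major on }B
\end{equation}
for every good pair. Let $P$ be any polynomial satisfying \eqref{box}, with leading term $\alpha j^d$, $d\ge1$. Fix $u',v,v'$ and consider the coefficient of $u^d$. For some tame $r$ we obtain
\[\big\|r\alpha\big((n+qh)^d-n^d\big)\big\|\lessapprox U^{-d}\]
on a proportion $\gtrapprox1$ of the pairs $(n,h)\in[2N]\times[V]$. Lemma \ref{tools}(iii), applied to the coefficient of $n^{d-1}h$, gives a tame $r'$ with
\[\|r'q\alpha\|\lessapprox U^{-d}N^{1-d}V^{-1}\approx qJ^{-d}.\]
Thus $\alpha-\kappa/q\lessapprox J^{-d}$ for some $\kappa\in\A$.

We remove this term with a truncated logarithm, as in Postnikov's formula \cite{Pos}. Let $\ell_d(y)=d!\sum_{i=1}^d(-1)^{i-1}y^i/i$. The polynomial $\ell_d(y+y'+yy')-\ell_d(y)-\ell_d(y')$ has integer coefficients and no terms of degree at most $d$. So $e(\ell_d(n-1)/q^{d+1})$ is a character of the group of residues $n\equiv1\Mod q$ modulo $q^{d+1}$. Extend it to a Dirichlet character $\chi_d$. Choose $\bar a$ with $a\bar a\equiv1\Mod q$, and put
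\[L_d(j)=q^{-d-1}\ell_d\big(\bar a(a+qj)-1\big).\]
Then $e(L_d(j))=\chi_d(\bar a)\chi_d(a+qj)$ and $q^dL_d\in\Z[j]$. The leading coefficient of $L_d$ is $\pm(d-1)!\,\bar a^d/q$.

For $L_d$ the expression in \eqref{box} is integer-valued, so every $\A$-multiple of $L_d$ satisfies \eqref{box}. So does every polynomial that is major on $[J]$. Subtracting $\pm\kappa a^dL_d/(d-1)!$ and a major monomial therefore lowers the degree of $P$ and preserves \eqref{box}. By induction,
\[\xi\circ g=P_0+L/r_0,\]
where $P_0$ is major, $r_0$ is a tame integer, and $L$ is an integer combination of $L_1,\dots,L_d$.

\smallskip\noindent\emph{Step 3: characters.}
Write $r_0=r_1r_2$ with $r_1\mid q^\infty$ and $(r_2,q)=1$, and choose $k$ with $kr_2\equiv1\Mod{q^d}$. Then $L/r_0-kL/r_1\in\A[j]$, and we absorb this difference into $P_0$. Put $P_1=kL/r_1$ and $R(n)=P_1((n-a)/q)$. For $a'\equiv a\Mod q$, the polynomial
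\[R\big(a'(1+qy)(1+qy')\big)-R\big(a'(1+qy)\big)-R\big(a'(1+qy')\big)+R(a')\]
maps $\Z^2$ into $r_1^{-1}\Z$. Its coefficients therefore have a tame common denominator $r\mid q^\infty$, which we take to be a multiple of $r_1$ independent of $a'$. The polynomial vanishes at $y=0$, so it is an integer when $r\mid y$.

It follows that $u\mapsto e(R(a'u)-R(a'))$ is a character of the group of residues $u\equiv1\Mod{qr}$ modulo $rq^{d+1}$. Extend it to a Dirichlet character. As $a'$ is invertible modulo $rq^{d+1}$, this gives the claim.
\end{proof}

\section{Nilsequences on the modular hyperbola}\label{sec:hyp}

Throughout this section $1\lll q\le x$, $1\le b\le q$ and $(b,q)=1$. We write $Z=(XY-b)/q$.

\begin{proposition}[type $\mathrm I_2$ estimate]\label{hyp}
Let $I_i\subset[1,N_i]$ be intervals with $N_i\lessapprox q$, and put $H=N_1N_2/q$. Let $g$ be minor on $[H]$ and let $F$ be vertical. Suppose that either
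\begin{enumerate}[\rm(a)]
\item $H\approx q$; or
\item $G$ is abelian, $g$ is linear, and $H\ggg q^{5/6}$.
\end{enumerate}
Then
\[\Sigma:=\sum_{\substack{X\in I_1,\ Y\in I_2\\ XY\equiv b\Mod q}}F(g(Z)\Gamma)\lll H.\]
\end{proposition}

By subdividing, we may assume that $I_1\times I_2\subset q(u_*+[0,1)^2)$ for a tame $u_*\in\Z^2$. We begin with (b), which shows the use of the symmetries in its simplest form.

\subsection{Proof of Proposition \ref{hyp}(b)}

We may take the summand to be $e(\alpha Z)$. Suppose that $|\Sigma|\gtrapprox H$. We must show that $\|r\alpha\|\lessapprox1/H$ for some tame $r$.

For a unit $z$ modulo $q$, let $\Phi(z)$ be the term of $\Sigma$ with $X\equiv z$, or $0$ if there is none. Let $P=Lq/H$, where $L$ is a large tame parameter. The tame factors in the estimates up to \eqref{lin2} do not depend on $L$. Let $\cP$ be the set of primes in $[P,2P]$ that do not divide $q$. Since $\Sigma=\sum_z\E_{p\in\cP}\Phi(pz)$, Cauchy--Schwarz gives
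\[
|\Sigma|^2\le q\,\E_{p,p'\in\cP}\sum_z\Phi(pz)\overline{\Phi(p'z)}.
\]
By the divisor bound, the diagonal contributes $\lessapprox qH/P=H^2/L$. So for large $L$ there are $p\ne p'$ for which the sum over $z$ is $\gtrapprox H^2/q$.

This sum runs over pairs of points $(X,Y),(X',Y')$ of the hyperbola in $I_1\times I_2$ with
\[p'X-pX'=c_1q,\qquad pY-p'Y'=c_2q,\qquad|c_i|\le C_i:=2PN_i/q.\]
Here $C_i\gtrapprox L$. For fixed $c_1,c_2$ the solutions of the linear equations are
\[(X,X')=(X_0+pu,\,X_0'+p'u),\qquad(Y,Y')=(Y_0+p'v,\,Y_0'+pv),\]
with $u$ and $v$ in intervals of lengths at most $U_1$ and $U_2$, where $U_i=N_i/P$. Note that $1\lll U_i\le q$. The terms in $uv$ cancel, and
\[Z-Z'=c_2u+c_1v+\text{const}.\]

Expand the condition $XY\equiv b\Mod q$ in the characters $e((l_1u+l_2v)/q)$. The coefficients are Kloosterman sums divided by $q^2$. By Weil's bound \cite[Corollary 11.12]{IK} they are $\lessapprox q^{-1}d^{-1/2}$, where $d=q/(l_1,l_2,q)$. Also
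\[\sum_{l\Mod d}\min\big(U_i,\|\beta-l/d\|^{-1}\big)\lessapprox\min\big(U_i,d/\|d\beta\|\big)+d.\]
Hence each pair $(c_1,c_2)$ contributes
\[
\lessapprox q^{1/2}+\frac{U_1U_2}{q}\,m(c_2),\qquad m(c_2):=\max_{d\mid q}d^{-1/2}\min\Big(1,\frac{d}{U_1\|d\alpha c_2\|}\Big).
\]
Now $C_1C_2q^{1/2}=4L^2q^{3/2}/H\lll H^2/q$, because $H\ggg q^{5/6}$. Moreover $C_1C_2U_1U_2=4H^2$. It follows that
\begin{equation}\label{lin2}
\E_{|c_2|\le C_2}m(c_2)\gtrapprox1.
\end{equation}
For large $L$ we may discard $c_2=0$. Then there is a tame $d$ with $\|d\alpha c_2\|\lessapprox1/U_1$ for $\gtrapprox C_2$ values $c_2\in[C_2]$. Lemma \ref{tools}(iii) gives $\|r\alpha\|\lessapprox1/(U_1C_2)=1/(2H)$.\qed

\subsection{Periodic polynomial maps}

Let $\cR=\A[X,Y,Z]\subset\R[X,Y]$. Give $X^iY^j$ the \emph{weight} $i-j$, so that $Z$ has weight $0$. Since $XY=qZ+b$, the real polynomials of weight $\omega\ge0$ form the space $X^\omega\R[Z]$, and those in $\cR$ form $X^\omega\A[Z]$. The same holds for negative weights, with $Y^{-\omega}$ in place of $X^\omega$. The ring $\cR$ is the sum of its weight spaces, and it is stable under $q\partial_X$ and $q\partial_Y$.

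Let $\cC$ be the set of all $z=(X,Y)\in\Z^2$ with $XY\equiv b\Mod q$. A \emph{cell} is a subset of $\cC$ obtained by fixing $X,Y,Z$ modulo a tame integer. For a periodic function on $\cC$, we write $\E_z$ for its mean over a period.

\begin{definition}
Let $\bg\colon\R^2\to G$ be polynomial.
\begin{itemize}
\item It is \emph{quasi-periodic} if $\bg^{-1}q\partial_X\bg$ and $\bg^{-1}q\partial_Y\bg$ lie in $\fg(\cR)$.
\item It is \emph{irrational} if $\eta\circ\bg\notin\R+\cR$ for every horizontal character $\eta\neq0$.
\item Suppose that $\fg=\bigoplus_\omega\fg_\omega$ is a Lie algebra grading by tame subspaces and bounded integer weights. Let $D_\lambda$ be the automorphism that acts on $\fg_\omega$ as $\lambda^\omega$. Then $\bg$ is \emph{homogeneous} if $\bg(\lambda X,Y/\lambda)=D_\lambda\bg(X,Y)$.
\end{itemize}
\end{definition}

We need one fact about integration. If a polynomial path $k(y)$ satisfies $k^{-1}k'\in\fg(\mathcal B[y])$, then
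\begin{equation}\label{magnus}
k(0)^{-1}k(y)\in G(\mathcal B[y]).
\end{equation}
This holds because the logarithm of the left side is a finite rational combination of iterated integrals of brackets of $k^{-1}k'$ (the Magnus expansion).

Apply \eqref{magnus} to $\bg(X+qy,Y)$ and $\bg(X,Y+qy)$, where $\bg$ is quasi-periodic. We find that for each lattice $\Gamma$, the map $z\mapsto\bg(z)\Gamma$ on $\cC$ is periodic modulo $qr$ for some tame $r$. Quasi-periodicity is preserved under left multiplication by constants and under right multiplication by $G(\cR)$.

Call a quasi-periodic map \emph{equidistributed} if $\E_z1_{\cC'}(z)F(\bg(z)\Gamma)$ is negligible for every lattice $\Gamma$, every cell $\cC'$, and every tame $F$ with $\int F=0$.

\begin{theorem}\label{core}
A map that is homogeneous, quasi-periodic and irrational is equidistributed.
\end{theorem}

\begin{proof}
We induct on $\dim G$, the trivial group being clear. The hypotheses pass to quotients by tame graded central subgroups. Exchanging $X$ and $Y$ changes the sign of all weights. Suppose that
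\begin{equation}\label{bias}
|\E_z1_{\cC'}(z)F(\bg(z)\Gamma)|\ge\delta,\qquad\delta\gtrapprox1.
\end{equation}

\smallskip\noindent\emph{Case 1: weights of both signs do not occur.}
We may assume that all weights are nonnegative. Then $\bg$ is a polynomial in $X$ and $Z$, and in these coordinates $q\partial_Y=X\partial_Z$. Hence $\bg^{-1}\partial_Z\bg\in\fg(\A[X,Z])$. By \eqref{magnus}, $\bg=k(X)\gamma$ with $\gamma\in G(\cR)$, and $k$ is again quasi-periodic and irrational. By \eqref{rat} we may pass to a smaller cell on which $\gamma\Gamma$ is constant. After changing $F$ and $\Gamma$, we may thus assume that $\bg=k(X)$.

Let $r$ be the modulus of the cell. For fixed $X$ coprime to $q$, the pair $(Y,Z)$ is uniformly distributed over the $r$ solutions of $XY-qZ\equiv b\Mod r$. So \eqref{bias} gives a bias for $1_{(X,q)=1}F(k(X)\Gamma)$ on a residue class modulo $r$. Remove the coprimality condition by M\"obius inversion. There are tamely many divisors of $q$, and only tame divisors contribute non-negligibly. Hence $F(k(X)\Gamma)$ has mean of size $\gtrapprox1$ on a full residue class to a tame modulus.

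By periodicity and Lemma \ref{tools}(i), some $\eta\circ k$ with $\eta\ne0$ is major on $[qx]$. By quasi-periodicity its nonconstant coefficients lie in $q^{-1}\A$. An element of $q^{-1}\A$ of size $\lessapprox(qx)^{-1}$ is zero, so these coefficients lie in $\A$. This contradicts irrationality.

\smallskip\noindent\emph{Case 2: weights of both signs occur.}
By Lemma \ref{tools}(iv), and after decreasing $\delta$, we may assume that $|F|\le1$ and that $F$ has a frequency $\xi$ on the centre of $G$. The centre is graded. If $\xi$ vanishes on a nonzero homogeneous central vector, it vanishes on a tame one, and we finish by passing to the quotient. So assume that it does not.

Choose a tame homogeneous central line $C$, of weight $\omega$. By symmetry we may assume that $\omega\ge0$. Choose also a tame $v\ne0$ of weight $-m<0$. Let $h\ge0$ be maximal such that some bracket $[v,v_1,\dots,v_h]$ is nonzero. We may take the $v_i$ to be tame and homogeneous, and we scale so that $\exp v$ and all $\exp v_i$ lie in $\Gamma$. The bracket is central and homogeneous, so
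\[\xi_0=\xi([v,v_1,\dots,v_h])\]
is a nonzero rational of tame height.

\smallskip\noindent\emph{Step 1: amplification.}
Let $\Phi(z)=F(\bg(z)\Gamma)$. Choose a tame multiple $r$ of the modulus of $\cC'$ such that $\Phi$ is periodic modulo $qr$. Let $P$ be tame, but larger than a sufficiently large fixed power of $\log x$ and of all the tame quantities chosen so far. By the pigeonhole principle there is a set $\cP$ of at least $P^{1/2}$ primes in $[P,2P]$ that do not divide $qr$ and are all congruent modulo $r$.

For $p\in\cP$, the map $\sigma_p(X,Y)=(pX,p^{-1}Y)$ permutes $\cC$ modulo $qr$ and preserves $Z$ modulo $r$. So $\cC''=\sigma_p^{-1}\cC'$ is a cell that does not depend on $p$, and
\[\delta\le|\E_z1_{\cC''}(z)\,\E_{p\in\cP}\Phi(\sigma_pz)|.\]

Put $k=2\omega+1$. Sort the tuples $\mathbf p\in\cP^k$ into $O(P^\omega)$ classes according to the value of $p_1^\omega+\dots+p_k^\omega$. Choose $\mathbf p$ uniformly, and then choose $\mathbf p'=(p_{k+1},\dots,p_{2k})$ uniformly from the class of $\mathbf p$. H\"older's inequality in $z$ and Cauchy--Schwarz over the classes give
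\[
\delta^{2k}\le\E_z1_{\cC''}(z)\Big|\E_{\mathbf p}\prod_{l\le k}\Phi(\sigma_{p_l}z)\Big|^2
\le\E_{\mathbf p,\mathbf p'}\E_z1_{\cC''}(z)\prod_{l\le k}\Phi(\sigma_{p_l}z)\overline{\Phi(\sigma_{p_{k+l}}z)}.
\]
The probability that $\mathbf p$ has a repeated entry is $O(1/|\cP|)$. The probability that $\mathbf p'$ is a permutation of $\mathbf p$ is $O(P^\omega|\cP|^{-k})$. Both are $O(P^{-1/2})$. After reordering, we can therefore fix primes $p_1,\dots,p_{2k}$ such that
\begin{equation}\label{balance}
p_1^\omega+\dots+p_k^\omega=p_{k+1}^\omega+\dots+p_{2k}^\omega,
\end{equation}
the prime $p=p_1$ occurs only once, and the mean over $z$ has size at least $\delta^{2k}/2$.

\smallskip\noindent\emph{Step 2: passing to $G/C$.}
Let $Q$ be the least common multiple of the $p_l$. It is coprime to $qr$, so conditioning on $Q\mid Y$ does not change the distribution of $z$ modulo $qr$. When $Q\mid Y$, homogeneity gives
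\[\Phi(\sigma_{p_l}z)=\Phi(p_lX,Y/p_l)=F(D_{p_l}\bg(z)\,\Gamma).\]
Our product is then $\Pi(\bg(z))$, where
\[\Pi(y)=\prod_{l\le k}F(D_{p_l}y\,\Gamma)\overline{F(D_{p_{k+l}}y\,\Gamma)}.\]
This is a tame function on $G/\bigcap_lD_{p_l}^{-1}\Gamma$. By \eqref{balance} it is invariant under $C$. Apply the induction hypothesis to $\Pi-\int\Pi$ on $G/C$, for each of the tamely many cells that make up $\{z\in\cC'':Q\mid Y\}$. We obtain
\begin{equation}\label{lower}
\Big|\int\Pi\Big|\ge\delta^{2k}/3.
\end{equation}

\smallskip\noindent\emph{Step 3: the integral is small.}
Consider the continuous functions on $G$ that are right invariant under some lattice commensurable with $\Gamma$. Haar probability measure makes them into an inner product space. By the uniqueness of that measure, composition with $D_p$ preserves integrals. So does each right translation $R(\rho)F(y)=F(y\rho\Gamma)$ by a rational element $\rho$. Put $\Theta(\rho)=\langle R(\rho)F,F\rangle$. This function is bi-invariant under $\Gamma$. Below, averages over integer variables are taken over full periods.

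Let $E=(Q/p)^m$, which is coprime to $p$. Replacing $y$ by $y\exp(n_0Ev)$ changes only the first factor of $\Pi$, because $D_{p_l}\exp(n_0Ev)\in\Gamma$ for $l\ne1$. Average over $n_0$, and write $\rho_0=\exp(n_0Ep^{-m}v)$. This gives
\[\Big|\int\Pi\Big|^2\le\|\E_{n_0}R(\rho_0)F\|_2^2=\E_{n_0}\Theta(\rho_0).\]
For any $\gamma\in\Gamma$ we have $\Theta(\rho)=\langle\E_nR(\gamma^n\rho)F,F\rangle$, and so
\[|\Theta(\rho)|^2\le\|\E_nR(\gamma^n\rho)F\|_2^2=\E_n\Theta(\rho^{-1}\gamma^n\rho\gamma^{-n}).\]
Apply this with $\gamma=\exp v_1,\dots,\exp v_h$ in turn. Writing $\rho_i=\rho_{i-1}^{-1}\exp(n_iv_i)\rho_{i-1}\exp(-n_iv_i)$, we get
\[\Big|\int\Pi\Big|^{2^{h+1}}\le\E_{n_0,\dots,n_h}\Theta(\rho_h).\]
By the maximality of $h$, all brackets of $v$ with more than $h$ vectors vanish. Therefore
\[\log\rho_h=(-1)^hn_0\cdots n_hEp^{-m}[v,v_1,\dots,v_h].\]
This vector is central, so $\Theta(\rho_h)=e(\pm n_0\cdots n_hE\xi_0/p^m)\|F\|_2^2$. The prime $p$ exceeds the height of $\xi_0$. Hence the average over $n_h$ vanishes unless $p\mid n_0\cdots n_{h-1}$, and
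\[\Big|\int\Pi\Big|^{2^{h+1}}\le h/P.\]
This contradicts \eqref{lower} and the choice of $P$.
\end{proof}

\begin{corollary}\label{hypfactor}
Every quasi-periodic map can be written as $\bg=g_0\bh\gamma$, where $g_0$ is a constant of tame size, $\gamma\in G(\cR)$, and $\bh$ is quasi-periodic and equidistributed in a tame subgroup of $G$.
\end{corollary}

\begin{proof}
Suppose first that $\bg$ is homogeneous. If it is irrational, apply Theorem \ref{core}. Otherwise $\eta\circ\bg=\beta+T$, with $\eta\ne0$, $\beta\in[0,1)$ and $T\in\cR$. Taking a weight component, we may assume that $\eta$ is supported on a single $\fg_\omega$, that $T$ has weight $\omega$, and that $\beta=0$ unless $\omega=0$. Choose a tame $v\in\fg_\omega$ with $\eta(v)=1$. Then $\exp(-\beta v)\bg\exp(-Tv)$ is homogeneous and quasi-periodic in the graded group $\ker\eta$. Now induct on the dimension.

In general, let $d$ be the degree of $\log\bg$. Consider the nilpotent Lie algebra
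\[\sum_{i\ge1}\fg^{(i)}\otimes\operatorname{span}\{\lambda^\omega:|\omega|\le di\},\]
graded by the power of $\lambda$. The map that sends $(X,Y)$ to $\lambda\mapsto\bg(\lambda X,Y/\lambda)$ takes values in the corresponding group. It is homogeneous, and it is quasi-periodic because $\cR$ is graded. Factor this map and apply the tame homomorphism of evaluation at $\lambda=1$. This homomorphism carries an equidistributed map to one that is equidistributed in the image subgroup.
\end{proof}

\subsection{Proof of Proposition \ref{hyp}(a)}

Suppose that $|\Sigma|\gtrapprox q$. In a square of side $q$, each coordinate of a point of $\cC$ determines the other. We may therefore replace $1_{I_1\times I_2}(z)$ by $\beta(z/q)$, where $\beta$ is a tame Lipschitz function supported in the interior of $u_*+[0,1]^2$.

\smallskip\noindent\emph{Step 1: making the sequence periodic.}
Let $d=2\deg\log g$. Let $\cG$ be the group of polynomial maps $\pi\colon\R^2\to G$ with
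\[\log\pi\in\sum_{i\ge1}\fg^{(i)}\otimes\R[y_1,y_2]_{\le di}.\]
Form $\wt G=\cG\rtimes\R^2$, where $u\in\R^2$ corresponds to an element $\tau_u$ with $\tau_u^{-1}\pi\tau_u=\pi(\cdot+u)$. This group is nilpotent. The maps $\pi$ with $\pi(\Z^2)\subset\Gamma$, together with the $\tau_u$ for $u\in\Z^2$, generate a tame lattice $\wt\Gamma$. The formula
\[\wt F(\tau_u\pi\wt\Gamma)=\beta(u)F(\pi(0)\Gamma),\qquad u\in u_*+[0,1)^2,\]
defines a tame function on $\wt G/\wt\Gamma$.

Define $\pi_0\in\cG$ by $\pi_0(z/q)=g(Z)$, and put $\bg(z)=\pi_0\tau_{z/q}$. Then $\bg$ is quasi-periodic, $\bg(z)\wt\Gamma$ has period $q$, and our sum equals $\varphi(q)\E_z\wt F(\bg(z)\wt\Gamma)$.

Write $\bg=g_0\bh\gamma$ as in Corollary \ref{hypfactor}, with $\bh$ equidistributed in a subgroup $G'$ with Lie algebra $\fh$. Split $\cC$ into cells on which $\gamma\wt\Gamma=\gamma_0\wt\Gamma$ is constant. To reach a contradiction it suffices to show that
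\begin{equation}\label{zero}
\int_{G'/(G'\cap\gamma_0\wt\Gamma\gamma_0^{-1})}\wt F(g_0y\gamma_0\wt\Gamma)\,dy=0.
\end{equation}

\smallskip\noindent\emph{Step 2: the subgroup $G'$ is large.}
First, $G'$ projects onto $\R^2$. Otherwise $(k_1X+k_2Y)/q\in\R+\cR$ for some tame integers $k_1,k_2$, not both zero. This is impossible because $q$ is not tame.

Let $\fh_0=\fh\cap\operatorname{Lie}\cG$. We claim that evaluation at $0$ maps $\fh_0$ onto $\fg$. If not, the image is a proper tame subalgebra, so it is annihilated by a horizontal character $\eta\ne0$. Bracketing with elements of $\fh$ that project to the two coordinate directions shows that the space $\eta(\fh_0)\subset\R[y_1,y_2]$ is closed under partial derivatives. All its members vanish at $0$, so $\eta(\fh_0)=0$.

Let $\eta_*\colon\wt G\to\R[y_1,y_2]\rtimes\R^2$ be the homomorphism induced by $\eta$. The projection $\eta_*G'\to\R^2$ is now an isomorphism, and its inverse $\iota$ is tame. Let $u_0$ and $\mathbf t\in\cR^2$ be the $\R^2$-components of $g_0$ and $\gamma$. Then $\eta_*\bh=\iota(z/q-u_0)\iota(-\mathbf t)$, so
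\[
(\eta\circ\pi_0)(\cdot+z/q)=\big[\tau_{z/q}^{-1}\,\eta_*(g_0)\,\iota(z/q-u_0)\big]\cdot\big[\iota(-\mathbf t)\,\eta_*(\gamma)\big].
\]
Both brackets lie in the additive group $\R[y_1,y_2]$. Evaluating at $0$ gives
\[\eta(g(Z))=S(X/q,Y/q)+T,\]
where $S$ has coefficients of tame size and $T\in\cR$. Take the parts of weight zero, and use $XY/q^2=Z/q+b/q^2$. This shows that $\eta\circ g$ is major on $[q]$, contrary to hypothesis. The claim follows.

\smallskip\noindent\emph{Step 3: cancellation.}
Let $t$ be the step of $G$ and let $\xi$ be the frequency of $F$. Let $\fh_1$ consist of the elements of $\fh_0$ that take values in $\fg^{(t)}$. Taking $t$-fold brackets in the claim, we see that $\fh_1$ evaluates onto $\fg^{(t)}$. So $\xi(\fh_1)$ is a nonzero space of polynomials. As before it is closed under partial derivatives, and hence it contains the constant $1$.

Choose $\pi_1\in\fh_1$ with $\xi\circ\pi_1=1$. Every conjugate of $\pi_1$ under $\wt G$ is a translate of $\pi_1$, and so has the same property. Therefore replacing $y$ by $\exp(\pi_1/2)y$ changes the sign of the integrand in \eqref{zero}. This proves \eqref{zero}.\qed

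\section{Character sums}\label{sec:char}

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

We record the standard consequences. Let $\chi$ have modulus $x^{O(1)}$. Littlewood's argument, using the Borel--Carath\'eodory and three circles theorems, gives $L(\sigma+it,\chi)^{\pm1}\lessapprox1$ for $\sigma\ge15/16$ and $|t|\le x^{O(1)}$, away from the pole. For non-principal $\chi$, Perron's formula then gives
\begin{equation}\label{point}
\sum_{n\in I}f(n)\chi(n)\lessapprox N^{15/16},\qquad f\in\{1,\mu\},
\end{equation}
for intervals $I\subset[1,N]$ with $N\le x$. The same bound holds for progressions $I$ whose difference $r$ is tame and coprime to the modulus of $\chi$. To see this, take out the factor $(n,r)$ and expand in characters modulo $r$. Similarly, for $q\le x$ and intervals $I\subset[1,x]$,
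\begin{equation}\label{long}
\sum_{n\in I,\ (n,q)=1}f(n)=1_{f=\Lambda}|I|+O(x^{15/16+o(1)}),\qquad f\in\{\Lambda,\mu\}.
\end{equation}

\begin{lemma}\label{three}
Let $q\lll x^{3/8}$, and let $\chi_*$ be a Dirichlet character with modulus $x^{O(1)}$. Let $r$ be tame and coprime to $q$ and to this modulus. Let $I_i\subset[N_i,2N_i]$ be boundedly many progressions of difference $r$, where $N_i\le x^{3/8}$ and $\prod_iN_i\approx x$. Then, for $f_i\in\{1,\mu\}$,
\[
\sum_{\substack{\chi\Mod q\\ \chi\chi_*\text{ non-principal}}}\ \prod_i\Big|\sum_{n\in I_i}f_i(n)\chi\chi_*(n)\Big|\lll x.
\]
\end{lemma}

\begin{proof}
Let $\nu_i=\lim\log N_i/\log x$. Distribute the $\nu_i$ among three groups in decreasing order, always adding to the group with the smallest sum. The three sums differ by at most $3/8$, so each is at least $1/12$. If the largest group has more than one member, its last member $\nu$ is at most $1/4$, and its sum is at most $(1-\nu)/3+\nu\le1/2$. So each sum is at most $1/2$.

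This gives three character sums with tame coefficients and lengths $M_j\lessapprox x^{1/2}$, where $M_1M_2M_3\approx x$. By dyadic decomposition, it is enough to consider a set of $R$ characters on which the sums have sizes about $V_jM_j$, and to show that $RV_1V_2V_3$ is negligible. Each $V_j$ is negligible by \eqref{point}.

Absorb $\chi_*$ into the coefficients. Orthogonality and Huxley's large values theorem \cite[Theorem 9.18]{IK} give, respectively,
\[R\lessapprox V_j^{-2}+qM_j^{-1}V_j^{-2},\qquad R\lessapprox V_j^{-2}+qM_j^{-2}V_j^{-6}.\]
So for each $j$, either $V_j\lessapprox R^{-1/2}$, or the second term dominates in both bounds. In the latter case, taking weighted geometric means gives
\[V_j\lessapprox(q/R)^{1/4}M_j^{-3/8}\qquad\text{and}\qquad V_j\lessapprox(q/R)^{1/3}M_j^{-5/12}.\]
If the first alternative holds for at least two indices, then $RV_1V_2V_3\lessapprox\max_jV_j$. If it holds for exactly one, then $RV_1V_2V_3\lessapprox q^{1/2}x^{-3/16}$. If it holds for none, then $RV_1V_2V_3\lessapprox qx^{-5/12}$. All three bounds are negligible.
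\end{proof}

\section{Combining the estimates}\label{sec:comb}

Let $\mu_0(n)=\mu(n)1_{n\le x^{1/10}}$. Heath-Brown's identity \cite[Section 13.3]{IK} states that on $[1,x]$,
\[\mu=\sum_{k=1}^{10}(-1)^{k-1}\binom{10}{k}\mu_0^{*k}*1^{*(k-1)}.\]
Convolving with $\log$ gives an identity for $\Lambda$.

Suppose that $|\sum_{n\in I}f(n)\Omega(n)|\gtrapprox J$, where $f\in\{\Lambda,\mu\}$ and $\Omega(n)\lessapprox1_{n\equiv a\Mod q}+1/q$. Insert the identity and split each variable into intervals $[N,(1+1/L)N)$, where $L$ is a large tame parameter. Discard the boxes on which the product of the variables falls below $x/L$ or crosses an endpoint of $I$. On the remaining boxes replace the logarithm by a constant. By the divisor bound these steps cost $\lessapprox J/L$, with a tame factor independent of $L$. There are tamely many boxes, so one of them satisfies
\begin{equation}\label{piece}
\Big|\sum_{n_i\in I_i}f_1(n_1)\cdots f_k(n_k)\,\Omega(n_1\cdots n_k)\Big|\gtrapprox J.
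\end{equation}
Here $k\le20$, $I_i\subset[N_i,2N_i]$, $\prod_iN_i\approx x$ and $f_i\in\{1,\mu\}$. Put
\[\nu_i=\lim\frac{\log N_i}{\log x},\qquad\vartheta=\lim\frac{\log q}{\log x}<\frac6{17},\]
and order the variables so that $\nu_1\ge\nu_2\ge\cdots$. Then $\sum_i\nu_i=1$, and $f_i=1$ whenever $\nu_i>1/10$.

\begin{proof}[Proof of Proposition \ref{pnt}]
By \eqref{long}, it suffices to contradict \eqref{piece} for
\[\Omega(n)=1_{n\equiv a\Mod q}-\frac{1_{(n,q)=1}}{\varphi(q)}.\]
If $\nu_1>\max(\vartheta,1/10)$, then the sum over $n_1$ is tame, and the total is $\lessapprox x/N_1\lll J$. Otherwise expand $\Omega$ in non-principal characters and apply Lemma \ref{three} with $\chi_*=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
Suppose the conclusion fails. Apply Lemma \ref{tools}(iv) to the last nontrivial term of the lower central series, and pass to the quotient whenever the zero frequency is responsible. In this way we may assume that $F$ is vertical, with frequency $\xi$. Then \eqref{piece} holds with
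\[\Omega(n)=1_{n\equiv a\Mod q}\,F\big(g((n-a)/q)\Gamma\big).\]

\smallskip\noindent\emph{Type I.}
Suppose that $\nu_1>\max(\vartheta,1/10)$. For fixed $m=n_2\cdots n_k$, the index $(mn_1-a)/q$ runs over a progression of difference $m\lll J$. This contradicts Proposition \ref{typeI}. From now on we assume that $\nu_1\le\max(\vartheta,1/10)$.

\smallskip\noindent\emph{Type $\mathrm I_2$.}
Suppose that no subsum of the $\nu_i$ lies in $(\vartheta,1-\vartheta)$. Then $\nu_1\le\vartheta$. The partial sums $\nu_1+\dots+\nu_i$ must jump across this interval, so $\nu_2\ge1-2\vartheta>1/10$. Hence $f_1=f_2=1$. Also $\nu_1+\nu_2>\vartheta$, and therefore $\nu_1+\nu_2\ge1-\vartheta$.

Put $H=N_1N_2/q$. In the general case these inequalities force $\vartheta=\nu_1=\nu_2=1/3$, so $H\approx q$. In the linear case they give $H\gtrapprox x^{1-2\vartheta}\ggg q^{5/6}$, because $\vartheta<6/17$. In both cases $N_1,N_2\lessapprox q$.

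For $m=n_3\cdots n_k$ coprime to $q$, choose $b\in[q]$ with $mb\equiv a\Mod q$. Then
\[\frac{mn_1n_2-a}{q}=j_m+m\,\frac{n_1n_2-b}{q},\qquad j_m=\frac{mb-a}{q}.\]
We have $m\lessapprox J/H$, and the sum over $n_1,n_2$ is always $\lessapprox H$. By \eqref{piece} it is $\gtrapprox H$ for $\gtrapprox J/H$ values of $m$. For these $m$, Proposition \ref{hyp} shows that $g(j_m+m\,\cdot)$ is not minor on $[H]$. This contradicts Lemma \ref{dilate}.

\smallskip\noindent\emph{Type II.}
In the remaining case Proposition \ref{typeII} applies. So $G$ is abelian, and $F(g(j)\Gamma)$ is a constant multiple of $e(P_0(j)+P_1(j))$, where $P_0(j)=S(j/J)+T(j)$ is major. Choose a tame period $r_1r_2$ of $e(T(j))$ with $r_1\mid q^\infty$ and $(r_2,q)=1$. We may assume that $r_1$ is a multiple of the integer $r$ in Proposition \ref{typeII}.

Split the product $n_1\cdots n_k$ into classes modulo $qr_1$. Split each $n_i$ into classes modulo $r_2$, and into tamely many shorter intervals. This makes $e(T)$ constant, and it makes $e(S)$ constant up to an admissible error. We obtain progressions $I_i'$ of difference $r_2$, a reduced class $a'\Mod{qr_1}$, and a Dirichlet character $\chi_*$ modulo $rq^{O(1)}$, such that
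\[
\Big|\sum_{\substack{n_i\in I_i'\\ n_1\cdots n_k\equiv a'\Mod{qr_1}}}\prod_if_i(n_i)\chi_*(n_i)\Big|\gtrapprox J.
\]

The character $\chi_*$ is not constant on the class $a'\Mod{qr_1}$. Otherwise $P_1$ would be constant modulo $1$ on a progression of difference $r_1$, and $\xi\circ g$ would be major. Hence $\chi\chi_*$ is non-principal for every $\chi\Mod{qr_1}$. Expanding the congruence in these characters and applying Lemma \ref{three} bounds the sum by $\lll x/\varphi(qr_1)\approx J$. This contradiction completes the proof.
\end{proof}

\end{document}
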